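\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.3cm,top=2.1cm,right=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mu}{Mu}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Muckenhoupt exponents of optimal order]{Muckenhoupt exponents of optimal order for\\ weakly porous and median porous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Muckenhoupt weight, weak porosity, median porosity, distance function, dimension-free estimate}

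\begin{document}

\begin{abstract}
We determine, up to a factor depending only on $n$, the range of $\alpha$ for which weak porosity of $E\subset\R^n$ with constants $c,\delta$ implies $\dist(\cdot,E)^{-\alpha}\in A_1$. The critical exponent is of order $\log\frac1{1-c}/\log(4\delta^{-1/n})$. Our upper and lower bounds differ by at most $C\min\{n,\log(e/c)\}$ with an absolute constant $C$, so the lower bound has no loss as $n\to\infty$ when $c$ and $\delta^{1/n}$ are fixed. On the line we find the exact asymptotic constant as $\delta\to0$, and we show by an example that this constant fails in every higher dimension. We also obtain a range of optimal order, as $\delta\to0$, for median porous sets and the classes $A_p$, $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

For a nonempty set $E\subset\R^n$ and $\alpha\in\R$, consider the distance weight
\[
w_{\alpha,E}(x)=\dist(x,E)^{-\alpha},\qquad x\in\R^n.
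\]
Anderson, Lehrb\"ack, Mudarra and V\"ah\"akangas \cite[Theorem~1.1]{ALMV}, extending a one-dimensional result of Vasin \cite{Vasin}, characterized the sets for which some $w_{\alpha,E}$ with $\alpha>0$ is an $A_1$ weight. These are the \emph{weakly porous} sets: a portion $c$ of every cube is covered by holes whose volume is at least $\delta$ times that of the largest hole. By \cite[Theorem~1.3]{ALMV}, the admissible $\alpha>0$ are those below the \emph{Muckenhoupt exponent}
\[
\Mu(E)=\sup\{\alpha\ge0: w_{\alpha,E}\in A_1\}.
\]
The corresponding problem for $A_p$, $p>1$, was solved by G\'omez Vargas \cite{GV} and by Pasquariello and Uriarte-Tuero \cite{PU}, who introduced \emph{median porous} sets. There are also metric, one-sided and parabolic versions; see for instance \cite{AGG,GU,LMV,Mudarra}.

The exact ranges of $\alpha$ in \cite{ALMV,PU} are expressed through exponents that record the decay of the neighborhoods of $E$ over all scales. They do not tell how large a range is guaranteed by the porosity constants. For porous and mean porous sets, the analogous question on dimension has been studied extensively; see \cite{KR,Salli,Shmerkin}. For weakly porous sets, following the constants through \cite[Lemmas~3.2, 5.2 and~5.3]{ALMV} gives an exponent that is less than $1$ and at most of order
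\begin{equation}\label{e.old}
\frac{c}{n2^n}\cdot\frac{\log\frac1{1-c}}{\log(4\delta^{-1/n})}.
\end{equation}
We are not aware of a bound of optimal order in the later literature. Our first main result is the following strengthening of \cite[Theorem~1.1]{ALMV}.

\begin{theorem}\label{t.main}
Let $E\subset\R^n$ be weakly porous with constants $0<c,\delta<1$, and write $L=\min\{n,\log(e/c)\}$. Then $w_{\alpha,E}\in A_1$ whenever
\begin{equation}\label{e.main}
0<\alpha<\frac1{\log(4\delta^{-1/n})}\max\Bigl\{\log\frac1{1-c^2},\ \frac{c}{2000L}\Bigr\}.
\end{equation}
The $A_1$ constant is bounded in terms of $n$, $c$, $\delta$ and $\alpha$.
\end{theorem}

Note that $\delta^{1/n}$ is the permitted ratio of side lengths of the holes. Thus the range contains an interval that depends only on this ratio and on $c$, and not on the dimension.

To discuss optimality, let $\mu_n(c,\delta)$ be the infimum of $\Mu(E)$ over all sets $E\subset\R^n$ that are weakly porous with constants $c,\delta$.

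\begin{theorem}\label{t.order}
There is an absolute constant $C$ such that
\[
\frac1{C\min\{n,\log(e/c)\}}\cdot\frac{\log\frac1{1-c}}{\log(4\delta^{-1/n})}
\le\mu_n(c,\delta)\le C\,\frac{\log\frac1{1-c}}{\log(4\delta^{-1/n})}
\]
whenever some subset of $\R^n$ is weakly porous with constants $c,\delta$.
\end{theorem}

In each dimension this determines the order of $\mu_n(c,\delta)$ for all possible parameters. In particular, for small $c$ the order is $c$, rather than $c^2$ as in \eqref{e.old}. For $c\ge1/2$ both bounds hold with absolute constants. For small $c$ we do not know whether the factor $\min\{n,\log(e/c)\}$ can be replaced by an absolute constant.

It is natural to expect that \eqref{e.main} holds with $\log\frac1{1-c}$ in place of the maximum. This is asymptotically true on the line, but false in all higher dimensions.

\begin{theorem}\label{t.exact}
Let $0<c<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
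\item For every $n$,
\[
\limsup_{\delta\to0}\mu_n(c,\delta)\log(4\delta^{-1/n})\le\log\frac1{1-c}.
\]
If $n=1$, then the limit exists and equality holds.
\item There is an absolute constant $\kappa>0$ such that this upper limit is at most $(1-\kappa)\log\frac1{1-c}$ if $n\ge2$ and $c<\kappa$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{t.main}, the corresponding lower limit is at least $\log\frac1{1-c}-\log(1+c)$. Hence the defect in (ii) is less than $\log2$ in every dimension.

Our last result is a quantitative form of the $A_p$ characterization in \cite{PU}.

\begin{theorem}\label{t.Ap}
Let $0<s<t<1$, $0<\delta<1$ and $1<p<\infty$, and write $\Lambda=4n\delta^{-1/n}/(\sqrt{st}-s)$. There is $\kappa=\kappa(n)>0$ such that the following holds with
\[
\beta_-=\frac{\kappa}{\log\Lambda}\log\frac ts,\qquad
\beta_+=\frac{\kappa}{\log\Lambda}\log\frac{1-s}{1-t}.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
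\item If $E\subset\R^n$ is median porous with constants $s,t,\delta$, then $w_{\alpha,E}\in A_p$ whenever
\begin{equation}\label{e.Ap}
-\min\{(p-1)\beta_-,\beta_+\}<\alpha<\min\{\beta_-,(p-1)\beta_+\}.
\end{equation}
For each $q>1$ one may instead take $\beta_\pm=\kappa_q(t-s)^q/\log\Lambda$, where $\kappa_q>0$ depends only on $q$.
\item If $\delta<\delta_0(n,s,t)$ and $w_{\alpha,E}\in A_p$ for all such sets $E$, then \eqref{e.Ap} holds with $\kappa=3$.
\end{enumerate}
\end{theorem}

The loss in \eqref{e.old} comes from comparing the holes of a cube with those of its parent. We avoid this by using only cubes that touch a level set of the distance function. On the line such intervals tile the complement of the level set, as in the rising sun lemma, which also yields the sharp constants for BLO on an interval \cite{Zhang}. In higher dimensions that lemma is available for rectangles \cite{KLS}, but not for cubes. We replace it by a change of variables and an entropy estimate. The change of variables is of the type underlying mollifiers with variable step \cite{Burenkov}, and related averages were applied to median porosity in \cite{KV}. Entropy was used for porous measures, in a different way, in \cite{Shmerkin}. A dimension-free John--Nirenberg inequality has recently been announced in \cite{JN}. We do not use it, and we do not claim that our $A_p$ constants are independent of $n$.

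The paper is organized as follows. Section~\ref{s.prelim} contains the definitions. The change of variables and the entropy estimate are given in Sections~\ref{s.change} and~\ref{s.entropy}, and Theorem~\ref{t.main} is proved in Section~\ref{s.A1}. Median porous sets are treated in Section~\ref{s.median}. Section~\ref{s.examples} gives the examples that complete the proofs of Theorems~\ref{t.order}, \ref{t.exact}\,(i) and~\ref{t.Ap}. The planar set needed for Theorem~\ref{t.exact}\,(ii) is constructed in Section~\ref{s.plane}.

\section{Preliminaries}\label{s.prelim}

From now on, distances are measured in the norm $\|x\|=\max_i|x_i|$, and $d(x)$ is the distance from $x$ to $E$. This changes $w_{\alpha,E}$ only by a bounded factor. Unless stated otherwise, a cube is a set $Q(x,t)=x+[-t,t)^n$. The side length of a cube $P$ is $\ell(P)$, and $\mathcal D_j(P)$ is the partition of $P$ into $2^{jn}$ equal cubes. The members of these partitions are the dyadic subcubes of $P$. A cube is \emph{free} if it does not meet $E$.

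Write $\langle w\rangle_Q$ for the mean value of $w$ over $Q$. A weight $w$ is in $A_1$ if $\langle w\rangle_Q\le C\essinf_Qw$ for all cubes $Q$, and in $A_p$ if $\langle w\rangle_Q\langle w^{-1/(p-1)}\rangle_Q^{p-1}\le C$ for all cubes $Q$. In the latter case both $w$ and $w^{-1/(p-1)}$ are densities of doubling measures; see \cite[Chapter~IV]{GR}.

\begin{definition}[\cite{ALMV,PU}]
Let $E\subset\R^n$ be nonempty and let $0<\delta<1$.
\begin{enumerate}[label=(\roman*)]
\item The set $E$ is \emph{weakly porous} with constants $c,\delta$, where $0<c<1$, if every cube $P$ has a largest free dyadic subcube $\M(P)$, and the free dyadic subcubes $Q$ of $P$ with $|Q|\ge\delta|\M(P)|$ cover a set of measure at least $c|P|$.
\item For $0<s<1$, let $\ell_s(P)$ be the largest $\lambda$ such that the free dyadic subcubes of $P$ with side length at least $\lambda$ cover a set of measure at least $(1-s)|P|$. Put $\ell_s(P)=0$ if there is no such $\lambda>0$. The set $E$ is \emph{median porous} with constants $s,t,\delta$, where $0<s<t<1$, if $\ell_s(P)^n\ge\delta\,\ell_t(P)^n>0$ for every cube $P$.
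\end{enumerate}
\end{definition}

We always denote by $m\ge0$ the integer with
\[
2^{-n(m+1)}<\delta\le2^{-nm}.
\]
The size condition in (i) then reads $\ell(Q)\ge2^{-m}\ell(\M(P))$.

\begin{remark}\label{r.product}
Let $E\subset\R^k$ with $k\le n$. If $E$ is weakly or median porous with $\delta=\lambda^k$, then so is $E\times\R^{n-k}$ with $\delta=\lambda^n$, the other constants being unchanged. Suppose that $0<\theta<1<\Lambda$ and that, for some bounded set $K\subset\R^k$,
\[
|\{x\in K:d(x)\le\Lambda^{-j}\}|\ge\theta^j\quad\text{for all }j\ge1.
\]
Then $d^{-\alpha}$ is not locally integrable when $\theta\Lambda^\alpha>1$. Hence $\Mu(E\times\R^{n-k})\le\log(1/\theta)/\log\Lambda$.
\end{remark}

\section{A change of variables}\label{s.change}

In this section and the next, $E$ is weakly porous with constants $c,\delta$. Fix $r>0$ such that $F=\{d\ge r\}$ is nonempty, and write
\[
\Omega=\{d<r\},\qquad \sigma=2^{-m-2}r,\qquad \rho(x)=\min_{y\in F}\|x-y\|.
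\]
Fix also $x_0\in\R^n$, put $K(R)=\{x:\|x-x_0\|\le R\}$, and let $R,h>0$ satisfy
\begin{equation}\label{e.local}
\rho\le h\quad\text{on }K(R+2h).
\end{equation}

For $x\in\Omega$, the interior of $Q(x,\rho(x))$ lies in $\Omega$ and its closure meets $F$. Since $d\ge r-\rho$, we have $d(x)\ge\sigma$ if $\rho(x)<\sigma$. The function $\rho$ is $1$-Lipschitz and decreases at unit speed towards a nearest point of $F$. Hence $\sum_i|\partial_i\rho|=1$ almost everywhere in $\Omega$. Let $v$ range over the $2n$ signed coordinate unit vectors, and set $a_v=\max\{v\cdot\nabla\rho,0\}$. Then
\begin{equation}\label{e.av}
\sum_va_v=1\quad\text{and}\quad\sum_va_vv=\nabla\rho\qquad\text{a.e. in }\Omega.
\end{equation}

Let $\omega_1,\omega_2,\dots$ be independent and uniformly distributed in $\{-1,1\}^n$. Put $z_0=0$ and $z_j=\sum_{i=1}^j2^{-i}\omega_i$. The limit $z_\infty$ is uniformly distributed in $[-1,1]^n$. Define a random path by $\psi(t)=0$ for $0\le t<\sigma$ and
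\[
\psi(t)=tz_j+(2^{-j}t-\sigma)\omega_{j+1}\qquad\text{for }2^j\sigma\le t<2^{j+1}\sigma,\quad j\ge0.
\]
The path is continuous, and on the displayed interval its right derivative is $\psi'(t)=z_j+2^{-j}\omega_{j+1}$. Thus $\|\psi'\|\le1$ and $\EE\psi'(t)=0$. Moreover, for $t\ge2\sigma$,
\begin{equation}\label{e.similar}
\psi(t)=\tfrac t2\omega_1+\widetilde\psi(t/2),
\end{equation}
where $\widetilde\psi$ is the path built from $\omega_2,\omega_3,\dots$.

For $2^j\sigma\le t<2^{j+1}\sigma$, we call the members of $\mathcal D_j(Q(x,t))$ the \emph{cells} of $Q(x,t)$. Their side length lies in $[2\sigma,4\sigma)$. The cube $S(x,t)=Q(x+tz_j,2^{-j}t)$ is a uniformly chosen cell, and $x+\psi(t)$ lies in it at distance $\sigma$ from its boundary. Consequently,
\begin{equation}\label{e.free}
d(x+\psi(t))\ge\sigma\quad\text{if $S(x,t)$ is free.}
\end{equation}

\begin{lemma}\label{l.cells}
The following statements hold.
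\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\rho(x)\ge\sigma$, then $S(x,\rho(x))$ is free with probability at least $c$.
\item The distance from any $x\in\R^n$ to $\{d\ge\sigma\}$ is at most $(1-\frac c{4n})\rho(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) is trivial if $\rho(x)<\sigma$, so let $2^j\sigma\le\rho(x)<2^{j+1}\sigma$ and $P=Q(x,\rho(x))$. A cube with side length less than $r$ is free if its closure meets $F$. If $j\le m$, this applies to $P$ itself. If $j>m$, it applies to some member of $\mathcal D_{j-m}(P)$. In that case every dyadic subcube of $P$ with side length at least $2^{-m}\ell(\M(P))$ is a union of cells. This proves (i).

Let $\eps=c/(4n)$. If $\|z_j\|>1-\eps$, then $2^{-j}<\eps$ and so $\|z_\infty\|>1-2\eps$. This has probability at most $2n\eps<c$. By (i), some free cell has its center within distance $(1-\eps)\rho(x)$ of $x$, and $d\ge\sigma$ at that center.
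\end{proof}

\begin{lemma}\label{l.change}
Let $0<\tau\le\sigma$, and define for $x\in\Omega$
\[
W_v(x)=\EE\Bigl[\bigl(1+v\cdot\psi'(\rho(x))\bigr)\one_{\{d\ge\tau\}}\bigl(x+\psi(\rho(x))\bigr)\Bigr].
\]
Then
\[
|\{d<\tau\}\cap K(R)|\le\int_{\Omega\cap K(R+h)}\Bigl(1-\sum_va_vW_v\Bigr)\,dx.
\]
\end{lemma}

\begin{proof}
Fix a path $\psi$ and consider the Lipschitz map $\Psi(x)=x+\psi(\rho(x))$. The sets $\{\rho=2^j\sigma\}$ have measure zero, because $\nabla\rho\ne0$ a.e. in $\Omega$. Hence the chain rule and \eqref{e.av} give
\[
\det D\Psi=1+\nabla\rho\cdot\psi'(\rho)=\sum_va_v\bigl(1+v\cdot\psi'(\rho)\bigr)\ge0\qquad\text{a.e. in }\Omega.
\]
Let $y\in\Omega\cap K(R)$. The continuous function $t\mapsto\rho(y-\psi(t))-t$ is positive at $0$ and, by \eqref{e.local}, nonpositive at $h$. If $t\in(0,h]$ is a zero, then $x=y-\psi(t)$ belongs to $\Omega\cap K(R+h)$ and $\Psi(x)=y$. The area formula \cite[Section~3.3]{EG} gives $|\Psi(A)|\le\int_A|\det D\Psi|$ for Borel sets $A$, and therefore
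\[
|\{d<\tau\}\cap K(R)|\le\int_{\Omega\cap K(R+h)}\one_{\{d<\tau\}}(\Psi(x))\det D\Psi(x)\,dx.
\]
The claim follows by taking expectations, since $\EE\det D\Psi=1$.
\end{proof}

\begin{lemma}\label{l.square}
We have $|\{d<\sigma\}\cap K(R)|\le(1-c^2)|\Omega\cap K(R+2h)|$.
\end{lemma}

\begin{proof}
Take $\tau=\sigma$ in Lemma~\ref{l.change}. It is enough to show that $W_v\ge c^2$. If $\rho(x)<\sigma$, then $W_v(x)=1$. Otherwise let $2^j\sigma\le\rho(x)<2^{j+1}\sigma$, and let $\mathcal F$ be the event that $S(x,\rho(x))$ is free. It depends only on $\omega_1,\dots,\omega_j$, so \eqref{e.free} gives
\begin{equation}\label{e.W}
W_v(x)\ge\EE\bigl[(1+v\cdot z_j)\one_{\mathcal F}\bigr]=\EE\bigl[(1+v\cdot z_\infty)\one_{\mathcal F}\bigr].
\end{equation}
Here $\PP(\mathcal F)\ge c$, and $1+v\cdot z_\infty$ is uniformly distributed in $[0,2]$. Thus the right-hand side is at least $\frac12\int_0^{2c}s\,ds=c^2$.
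\end{proof}

On the line, the components of $\Omega$ give a better estimate.

\begin{lemma}\label{l.line}
If $n=1$ and $0<\eps<1$, then
\[
|\{d<\eps\sigma\}\cap K(R)|\le\bigl(1-(1-\eps)c\bigr)|\Omega\cap K(R+2h)|.
\]
\end{lemma}

\begin{proof}
Let $I$ be a component of $\Omega$ that meets $K(R)$. Since $\rho(x_0\pm(R+h))\le h$, we have $I\subset K(R+2h)$. If $x$ is the midpoint of $I$, then $I$ is the interior of $Q(x,\rho(x))$. If $\rho(x)<\sigma$, then $d\ge\sigma$ on $I$. Otherwise free cells cover a portion at least $c$ of $I$, and $d\ge\eps\sigma$ on a portion at least $1-\eps$ of each of them. Summing over $I$ proves the claim.
\end{proof}

\section{An entropy estimate}\label{s.entropy}

The quantity $W_v(x)$ is much smaller than $c$ only if the free cells gather near one face of $Q(x,\rho(x))$. We now show that this cannot happen too often.

\begin{lemma}\label{l.entropy}
With $L=\min\{n,\log(e/c)\}$, we have
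\[
|\{d<\sigma/2\}\cap K(R)|\le\Bigl(1-\frac c{1130L}\Bigr)|\Omega\cap K(R+2h)|.
\]
\end{lemma}

\begin{proof}
Let $W_v$ be as in Lemma~\ref{l.change} with $\tau=\sigma/2$, and put $X=\Omega\cap K(R+h)$. Let $B_v$ be the set of points $x\in X$ at which $\rho$ is differentiable, $a_v(x)>0$ and $W_v(x)<c/10$. Define $G=\{3\sigma/4\le d<r\}\cap K(R+2h)$ and
\[
u(y,t)=\PP\bigl(y+\psi(t)\in G\bigr),\qquad
u_v(y,t)=\PP\bigl(y+\psi(t)\in G\mid v\cdot\omega_1=1\bigr).
\]
Finally, let
\[
Y_v=\bigl\{(y,t):t\ge2\sigma,\ u_{-v}(y,t)\ge8c/5,\ u_v(y,t)\le2c/5\bigr\}.
\]

\smallskip
\textbf{Step 1: sliding a cube.} Let $x\in B_v$ and $t=\rho(x)$. We claim that $(x-sv,t)\in Y_v$ for a set of $s\in[0,t]$ of measure at least $t/32$.

Since $W_v(x)<1$, we have $2^j\sigma\le t<2^{j+1}\sigma$ for some $j\ge0$. Inequality \eqref{e.W} holds also for $\tau=\sigma/2$ and gives $W_v(x)\ge2^{-j}c$, so $j\ge4$. Let $\mathcal L$ be the event $v\cdot\omega_1=v\cdot\omega_2=-1$. It means that $S(x,t)$ lies in the lowest quarter of $Q(x,t)$, where height is measured in the direction $v$. Outside $\mathcal L$ we have $1+v\cdot\psi'(t)\ge1/2$. Hence
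\begin{equation}\label{e.upper}
\PP\bigl(\mathcal L^c\text{ and }d(x+\psi(t))\ge\sigma/2\bigr)\le2W_v(x)<c/5.
\end{equation}
By \eqref{e.free} and Lemma~\ref{l.cells}\,(i), it follows that
\begin{equation}\label{e.lower}
\PP\bigl(\mathcal L\text{ and $S(x,t)$ is free}\bigr)\ge4c/5.
\end{equation}

Let $\lambda=2^{1-j}t$ be the side length of the cells, and consider $s=k\lambda+\xi$ with an integer $0\le k<2^{j-2}$ and $0\le\xi\le\sigma/4$. These $s$ form a subset of $[0,t]$ of measure $2^j\sigma/16\ge t/32$. The point $x+\psi(t)$ is uniformly distributed over a family of marked points, $2^n$ in each cell, counted with multiplicity. The cubes $Q(x,t)$ and $Q(x-k\lambda v,t)$ have the same cells and marked points in their intersection. The lower half of the second cube contains the lowest quarter of the first, and its upper half is contained in the other three quarters.

Let $y$ be a marked point of $Q(x,t)$. If its cell is free, then $y-\xi v$ lies in that cell at distance at least $3\sigma/4$ from the boundary, and so $y-\xi v\in G$. Conversely, if $y-\xi v\in G$, then $d(y)\ge\sigma/2$. Thus \eqref{e.lower} gives $u_{-v}(x-sv,t)\ge8c/5$, and \eqref{e.upper} gives $u_v(x-sv,t)\le2c/5$. This proves the claim.

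\smallskip
\textbf{Step 2: integration along lines.} Let $x\in B_v$ and $t=\rho(x)$, and choose $y\in F$ with $\|x-y\|=t$. Since $v\cdot\nabla\rho(x)>0$, we must have $v\cdot(x-y)=t$. Hence $\rho(x-sv)\le t$ for $0\le s\le2t$, and no point $x-sv$ with $0<s\le2t$ belongs to $B_v\cap\{\rho=t\}$. Therefore, on a line $\Gamma$ parallel to $v$, the sets obtained in Step~1 from different points of $B_v\cap\{\rho=t\}$ are disjoint. By the one-dimensional area formula,
\[
\int_{\Gamma\cap B_v}a_v=\int_0^\infty\#\bigl(\Gamma\cap B_v\cap\{\rho=t\}\bigr)\,dt
\le32\int_{2\sigma}^\infty\int_\Gamma\one_{Y_v}(y,t)\,dy\,\frac{dt}t.
\]
Write $N=\sum_v\one_{Y_v}$. Integrating over the lines and summing over $v$, we obtain
\begin{equation}\label{e.lines}
\sum_v\int_{B_v}a_v\,dx\le32\int_{2\sigma}^\infty\int_{\R^n}N(y,t)\,dy\,\frac{dt}t.
\end{equation}

\smallskip
\textbf{Step 3: entropy.} Let $\Phi\ge0$ be convex on $[0,1]$ with $\Phi(0)=0$. Then $H(t)=\int\Phi(u(y,t))\,dy$ satisfies $0\le H(t)\le\Phi(1)|G|$. For $t\ge2\sigma$, identity \eqref{e.similar} gives $u(y,t)=\EE\,u(y+\frac t2\omega_1,\frac t2)$, and so
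\[
\Delta(y,t)=\EE\,\Phi\bigl(u(y+\tfrac t2\omega_1,\tfrac t2)\bigr)-\Phi(u(y,t))\ge0.
\]
Since $\int\Delta(y,t)\,dy=H(t/2)-H(t)$, the integral over $t$ telescopes:
\begin{equation}\label{e.telescope}
\int_{2\sigma}^\infty\int_{\R^n}\Delta\,dy\,\frac{dt}t\le\int_\sigma^{2\sigma}H(t)\,\frac{dt}t\le\Phi(1)|G|\log2.
\end{equation}

Fix $(y,t)$ and write $f=c+u(y+\frac t2\omega_1,\frac t2)$, $\bar f=\EE f\ge c$ and $b=\EE[f\omega_1]/\bar f\in\R^n$. If $(y,t)\in Y_v$, then
\[
-v\cdot b=\frac{(c+u_{-v})-(c+u_v)}{(c+u_{-v})+(c+u_v)}\ge\frac3{10}.
\]
So $|b_i|\ge3/10$ for at least $N(y,t)$ indices $i$. We use two choices of $\Phi$.

First let $\Phi(u)=(c+u)\log(1+u/c)$, for which $\Phi(1)\le2\log(e/c)$. Jensen's inequality for the probability density $f/\bar f$, and the bound $\cosh s\le e^{s^2/2}$, give
\[
\frac\Delta{\bar f}=\EE\Bigl[\frac f{\bar f}\log\frac f{\bar f}\Bigr]
\ge\EE\Bigl[\frac f{\bar f}\,b\cdot\omega_1\Bigr]-\log\EE e^{b\cdot\omega_1}\ge\frac12\sum_ib_i^2.
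\]
Thus $\Delta\ge cN/25$. Next let $\Phi(u)=u-c\log(1+u/c)$, for which $\Phi(1)\le1$. Conditioning on the $i$th coordinate of $\omega_1$ and using Jensen's inequality, we get
\[
\Delta=c(\log\bar f-\EE\log f)\ge-\frac c2\log(1-b_i^2)\ge\frac c2b_i^2
\]
for every $i$. Thus $\Delta\ge cN/(25n)$. Taking the better choice in \eqref{e.telescope}, we see that the double integral in \eqref{e.lines} is at most $35L|G|/c$.

\smallskip
\textbf{Step 4: conclusion.} Let $V=|\Omega\cap K(R+2h)|$ and $V'=|\{d<\sigma/2\}\cap K(R)|$. By Lemma~\ref{l.change}, \eqref{e.av} and Steps~2 and~3,
\[
V-V'\ge V-|X|+\frac c{10}\Bigl(|X|-\sum_v\int_{B_v}a_v\,dx\Bigr)\ge\frac{cV}{10}-112L|G|.
\]
The definition of $G$ shows that $|G|\le V-V'$. Hence $113L(V-V')\ge cV/10$, as required.
\end{proof}

\section{Weak porosity and $A_1$}\label{s.A1}

It remains to iterate the preceding estimates.

\begin{lemma}\label{l.iterate}
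Let $E$ be weakly porous with constants $c,\delta$, and let $\Lambda\ge2^{m+2}$ and $0<\theta<1$. Assume that
\[
|\{d<r/\Lambda\}\cap K(R)|\le\theta\,|\{d<r\}\cap K(R+2h)|
\]
whenever $r,x_0,R,h$ satisfy \eqref{e.local}. Then $d^{-\alpha}\in A_1$ for $0<\alpha<\log(1/\theta)/\log\Lambda$, with a constant depending only on $n,c,\theta,\Lambda$ and $\alpha$.
\end{lemma}

\begin{proof}
Fix $Q_0=Q(x_0,\ell)$. Let $r_0=\max_{K(\ell)}d$, which is positive since $Q_0$ contains a free cube. Put $r_k=\Lambda^{-k}r_0$, and let $\rho_k$ be the distance to $\{d\ge r_k\}$. We have $\rho_0\le3\ell$ on $K(2\ell)$, so Lemma~\ref{l.cells}\,(ii) gives
\[
\rho_k\le h_k:=3\ell\Bigl(1-\frac c{4n}\Bigr)^k\quad\text{on }K(2\ell).
\]
Let $R_k=\ell+2\sum_{i\ge k}h_i$, and choose $k_0=k_0(n,c)$ with $R_{k_0}\le2\ell$. For $k\ge k_0$ the assumption applies with $r=r_k$, $R=R_{k+1}$ and $h=h_k$. Hence
\[
|\{d<r_k\}\cap Q_0|\le|\{d<r_k\}\cap K(R_k)|\le\theta^{k-k_0}2^n|Q_0|,\qquad k\ge k_0.
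\]
In particular $d>0$ almost everywhere. Since $\theta\Lambda^\alpha<1$, we obtain
\[
\langle d^{-\alpha}\rangle_{Q_0}\le r_{k_0}^{-\alpha}+2^n\sum_{k\ge k_0}\theta^{k-k_0}r_{k+1}^{-\alpha}
\le Cr_0^{-\alpha}\le C\essinf_{Q_0}d^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.square}, we may apply Lemma~\ref{l.iterate} with $\theta=1-c^2$ and $\Lambda=2^{m+2}\le4\delta^{-1/n}$. By Lemma~\ref{l.entropy}, we may also take $\theta=1-c/(1130L)$ and $\Lambda=2^{m+3}\le(4\delta^{-1/n})^{3/2}$. These two choices give the two terms in \eqref{e.main}.
\end{proof}

In the same way, Lemma~\ref{l.line} gives
\begin{equation}\label{e.line}
\mu_1(c,\delta)\ge\frac{-\log(1-(1-\eps)c)}{\log(4/(\eps\delta))}\qquad\text{for all }0<\eps<1.
\end{equation}

\section{Median porosity and $A_p$}\label{s.median}

In this section we prove Theorem~\ref{t.Ap}\,(i). The first lemma is a quantitative version of the comparison between holes and medians in \cite{PU}. Let $\Lambda$ be as in Theorem~\ref{t.Ap}, and write $s'=\sqrt{st}$.

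\begin{lemma}\label{l.median}
If $E$ is median porous with constants $s,t,\delta$, then for every cube $P$ there is $r_P>0$ such that
\[
|\{d<r_P\}\cap P|<s'|P|\quad\text{and}\quad|\{d\le\Lambda r_P\}\cap P|>t|P|.
\]
\end{lemma}

\begin{proof}
Let $\eps=(s'-s)/(2n)$ and $r_P=\eps\ell_s(P)$, so that $\Lambda r_P\ge2\ell_t(P)$. We have $d\ge r_P$ on a portion at least $1-2n\eps$ of each free cube with side length at least $\ell_s(P)$. Since $(1-2n\eps)(1-s)>1-s'$, the first inequality holds.

If $P$ meets $E$, then every $x\in P$ with $d(x)>2\ell_t(P)$ lies in a free dyadic subcube of side length $2\ell_t(P)$. These cubes cover less than $(1-t)|P|$, which gives the second inequality. If $P$ is free, then $\ell_t(P)=\ell(P)$, and the second inequality is clear when $\sup_Pd\le2\ell(P)$. In the remaining case $\sup_Pd\le2\inf_Pd$, and we take $r_P=\inf_Pd$ instead.
\end{proof}

The next lemma is in the spirit of the John--Str\"omberg argument \cite{Stromberg}, with cubes of prescribed density selected as in \cite{MMNO}. We use two known results. By the Besicovitch covering theorem \cite[Chapter~I]{deG}, if each point of a bounded set is the center of a given cube, then countably many of these cubes cover the set with overlap at most $b_n$, where $b_n\ge1$ depends only on $n$. By Bourgain's theorem \cite{Bourgain}, for every $q>1$ the centered maximal operator over cubes has norm at most $C_q$ on $L^q(\R^n)$, with $C_q$ independent of $n$.

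\begin{lemma}\label{l.decay}
Let $0<a<b<1$ and $q>1$. Let $U_0\supset U_1\supset\cdots$ be measurable sets such that, for all $k\ge0$ and all cubes $P$,
\[
|U_{k+1}\cap P|\ge a|P|\quad\text{implies}\quad|U_k\cap P|\ge b|P|.
\]
If a cube $Q_0$ satisfies $|U_0\cap Q_0|<a|Q_0|$, then $|U_k\cap Q_0|\le C(n,a,b,q)\theta^k|Q_0|$ for all $k$, where
\[
\theta^{-1}=\max\bigl\{(b/a)^{1/b_n},\ 1+C_q^{-q}(b-a)^q\bigr\}.
\]
\end{lemma}

\begin{proof}
Write $Q_0=Q(x_0,\ell)$. Call cubes $P,P'$ close if $|P\cap P'|\ge(1-b+a)\max\{|P|,|P'|\}$. If they are close and $|U_{k+1}\cap P|\ge a|P|$, then
\[
|U_k\cap P'|\ge|P\cap P'|-(1-b)|P|\ge a|P'|.
\]
Let $x\in K(2\ell)$ and $0<r\le\ell$. By first dilating and then translating, we can pass from $Q(x,r)$ to $Q_0$ through close cubes in at most $C_0(1+\log(\ell/r))$ steps, where $C_0=C_0(n,a,b)$. If $U_k$ has density at least $a$ in $Q(x,r)$, then the number of steps must exceed $k$. In that case $r<h_k:=\ell e^{1-k/C_0}$.

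Let $R_k=\ell+\sum_{i>k}h_i$ and $V_k=|U_k\cap K(R_k)|$. Choose $k_0=k_0(n,a,b)$ with $R_{k_0}\le2\ell$, and let $k\ge k_0$. Then $h_{k+1}<\ell$. By the Lebesgue density theorem and continuity, almost every $x\in U_{k+1}\cap K(R_{k+1})$ is the center of a cube $Q_x=Q(x,r)$, with $r<h_{k+1}$, in which $U_{k+1}$ has density exactly $a$. The set $G=(U_k\setminus U_{k+1})\cap K(R_k)$ has density at least $b-a$ in $Q_x$. The theorems of Besicovitch and Bourgain give, respectively,
\[
V_{k+1}\le\frac{ab_n}{b-a}|G|\qquad\text{and}\qquad V_{k+1}\le\frac{C_q^q}{(b-a)^q}|G|.
\]
Since $|G|\le V_k-V_{k+1}$ and $1+\frac{b-a}{ab_n}\ge(b/a)^{1/b_n}$, we get $V_{k+1}\le\theta V_k$. The claim follows, as $V_{k_0}\le2^n|Q_0|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.Ap}\,\textup{(i)}]
Fix a cube $Q_0$ and write $r=r_{Q_0}$. The sets $U_k=\{d<\Lambda^{-k}r\}$ satisfy the assumptions of Lemma~\ref{l.decay} with $(a,b)=(s',t)$. Indeed, if $|U_{k+1}\cap P|\ge s'|P|$, then $r_P<\Lambda^{-k-1}r$, and so $U_k\supset\{d\le\Lambda r_P\}$. The sets $U_k=\{d>\Lambda^{k+1}r\}$ satisfy the assumptions with $(a,b)=(1-t,1-s')$, since $|U_{k+1}\cap P|\ge(1-t)|P|$ forces $r_P>\Lambda^{k+1}r$. Moreover,
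\[
\frac t{s'}=\Bigl(\frac ts\Bigr)^{1/2},\qquad
\frac{1-s'}{1-t}\ge\Bigl(\frac{1-s}{1-t}\Bigr)^{1/2},\qquad t-s'\ge\frac{t-s}2.
\]
Take $\kappa=1/(2b_n)$ and $\kappa_q=\frac12(2C_q)^{-q}$. For either choice of $\beta_\pm$, summation over the level sets gives
\[
\langle d^{\beta}\rangle_{Q_0}\le Cr^{\beta}\qquad\text{for }-\beta_-<\beta<\beta_+,
\]
with $C$ independent of $Q_0$. By \eqref{e.Ap}, this applies to $\beta=-\alpha$ and to $\beta=\alpha/(p-1)$, and the $A_p$ condition follows.
\end{proof}

\section{Examples with small exponents}\label{s.examples}

We begin with Cantor sets. Let $N\ge2$ be an integer, $0<\theta<1$ and $\lambda=\theta/N$. Replace $[0,1]$ by $N$ equally spaced closed intervals of length $\lambda$, the first starting at $0$ and the last ending at $1$, and iterate. Let $\mathcal C$ be the limit set, and put $E=\bigcup_{i\ge0}\lambda^{-i}\mathcal C$. By Remark~\ref{r.product},
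\begin{equation}\label{e.cantor}
\Mu(E\times\R^{n-1})\le\frac{\log(1/\theta)}{\log N}.
\end{equation}

\begin{lemma}\label{l.cantor}
For every $0<\eta<1/7$, the set $E$ is weakly porous with constants $(1-7\eta)(1-\theta)$ and $\eta^2\lambda/2$. If $N=2$ and $\theta\ge1/2$, then it is also weakly porous with constants $(1-\theta)/64$ and $\delta$, for every $0<\delta<1$.
\end{lemma}

\begin{proof}
For $k\in\Z$, let $E_k\supset E$ be the union of the construction intervals of length $\lambda^k$. Their endpoints lie in $E$, and they are separated by gaps of length at least
\[
g_k=\lambda^{k-1}\frac{1-\theta}{N-1}\ge\lambda^k\frac{1-\theta}\theta.
\]
All gaps of $E$ inside $E_k$ are shorter than $g_k$.

Given an interval $P$, choose $k$ so that $g=g_k$ satisfies $\lambda\eta|\M(P)|<g\le\eta|\M(P)|$, and let $W=|P\setminus E_k|$. The interval $\M(P)$ does not meet $E_k$, so $g\le\eta W$. If $P$ meets $J$ components of $E_k$, then $(J-1)g\le W$. Hence
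\[
|P|\le W+J\lambda^k\le\frac{W+g}{1-\theta}\le\frac{(1+\eta)W}{1-\theta}.
\]
The set $P\setminus E_k$ has at most $J+1\le3W/g$ components. Consider the dyadic subintervals of $P$ of length $\tau\in(\eta g/2,\eta g]$. Those contained in $P\setminus E_k$ cover each component up to measure $2\tau$. Their total length is thus at least $(1-6\eta)W\ge(1-7\eta)(1-\theta)|P|$. Since $\tau\ge\eta^2\lambda|\M(P)|/2$, the first claim follows.

Let $N=2$ and $\theta\ge1/2$, so that $\lambda\ge1/4$. Either the middle third of $P$ is free, or $P$ contains a construction interval with length in $(|P|/16,|P|/4]$. In both cases $P\setminus E$ contains an open interval of length $(1-\theta)|P|/16$, and hence $|\M(P)|\ge(1-\theta)|P|/64$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.order}]
Write $T=\log\frac1{1-c}$ and $D=\log(4\delta^{-1/n})$. The lower bound follows from Theorem~\ref{t.main}, because $T\le2c$ for $c\le1/2$ and $T\le3\log\frac1{1-c^2}$ for $c\ge1/2$. For the upper bound we consider three cases.

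\smallskip
\textbf{(i)} Suppose that $T\ge D/3000$. Take any set that is weakly porous with constants $c,\delta$, a cube $P'$ meeting it, and the dyadic parent $P$ of $\M(P')$. Then $\M(P)\in\mathcal D_1(P)$, and some member of $\mathcal D_{m+1}(P)$ is not free. Hence $c\le1-2^{-n(m+1)}$, and so
\[
k:=\Bigl\lceil\frac T{(m+1)\log2}\Bigr\rceil\le n.
\]
A coordinate plane of codimension $k$ meets at most a portion $2^{-k(m+1)}\le1-c$ of the cubes in $\mathcal D_{m+1}(Q)$, for every cube $Q$. It is therefore weakly porous with constants $c,\delta$. For this plane $d^{-k}$ is not locally integrable, and thus $\mu_n(c,\delta)\le k\le1+3T/D\le3003\,T/D$.

\smallskip
\textbf{(ii)} Suppose that $T<D/3000$ and $D\le20$. Then $c<1/128$. Lemma~\ref{l.cantor} and \eqref{e.cantor}, with $N=2$ and $\theta=1-64c$, give $\mu_n(c,\delta)\le128c\le2560\,T/D$.

\smallskip
\textbf{(iii)} Suppose that $T<D/3000$ and $D>20$. Take $\theta=(1-c)^2$, $\eta=(1-c)/14$ and
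\begin{equation}\label{e.N}
N=\lfloor\eta^2\theta\delta^{-1/n}/2\rfloor.
\end{equation}
Then $N=\lfloor e^{D-4T}/1568\rfloor\ge e^{D/2}$, $(1-7\eta)(1-\theta)\ge c$ and $\eta^2\lambda/2\ge\delta^{1/n}$. Lemma~\ref{l.cantor} and \eqref{e.cantor} give $\mu_n(c,\delta)\le4T/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exact}\,\textup{(i)}]
Fix a small $\eta>0$, let $\theta=1-c/(1-7\eta)$, and define $N$ by \eqref{e.N}. By Lemma~\ref{l.cantor} and \eqref{e.cantor}, the upper limit is at most $\log(1/\theta)$. Now let $\eta\to0$. For $n=1$, the matching lower bound follows from \eqref{e.line} by letting first $\delta\to0$ and then $\eps\to0$.
\end{proof}

The next sets are variants of the power-type examples in \cite{ALMV,PU}.

\begin{proof}[Proof of Theorem~\ref{t.Ap}\,\textup{(ii)}]
Fix $0<s_1<s<t<t_1<1$ such that
\[
q_-:=\Bigl(\frac{t_1}{s_1}\Bigr)^2<\Bigl(\frac ts\Bigr)^3,\qquad
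q_+:=\Bigl(\frac{1-s_1}{1-t_1}\Bigr)^2<\Bigl(\frac{1-s}{1-t}\Bigr)^3.
\]
Let $M>q_+$ be an integer. For each $k\in\Z$, divide the intervals $\pm[q_-^{-k-1},q_-^{-k}]$ into $M^{\max\{k,0\}}$ equal parts, and let $E_-$ consist of $0$ and the endpoints of all parts. For each $k\ge0$, divide $\pm[q_+^k,q_+^{k+1}]$ into $M^{k+1}$ equal parts, and let $E_+$ consist of their endpoints. Let $\gamma(x)$ be the length of the component of $\R\setminus E_\pm$ containing $x$. It is nondecreasing in $|x|$ for $E_-$ and nonincreasing in $|x|$ for $E_+$. When $|x|$ changes by a factor less than $q_\pm$, it changes by a factor at most $CM$, where $C=C(s,t)$.

Let $P$ be an interval. For $0<a<1$, define $R_a$ by $|P\cap[-R_a,R_a]|=a|P|$. If $a<b<1$, then $R_b-R_a\le(b-a)|P|\le2(b-a)R_a/a$, so $R_b/R_a<(b/a)^2$. We use $(a,b)=(s_1,t_1)$ for $E_-$ and $(a,b)=(1-t_1,1-s_1)$ for $E_+$. In both cases we find $g>0$ with
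\[
|\{\gamma\ge g\}\cap P|\ge(1-s_1)|P|,\qquad|\{\gamma\le CMg\}\cap P|\ge t_1|P|.
\]
Put $g'=\min\{g,|P|\}$. The second inequality gives $\ell_t(P)\le CMg'$. At most $3|P|/g'$ gaps of length at least $g$ meet $P$. The part of each such gap in $P$ is covered, up to measure $2\tau$, by free dyadic subintervals of any given dyadic length $\tau$. So the first inequality gives $\ell_s(P)\ge(s-s_1)g'/12$. Consequently, for small $\delta$ we can choose $M$ comparable to $\delta^{-1/n}$, with constants depending on $s$ and $t$, so that both sets $E_\pm\times\R^{n-1}$ are median porous with constants $s,t,\delta$.

For $E_-$, summation over $k$ shows that $d^{-\beta}$ is not locally integrable if $\beta\ge\log q_-/\log M$. For $E_+$, we have $\int_\R d^\beta<\infty$ if $\beta>\log q_+/\log(M/q_+)$, and then $d(x_1)^\beta\,dx$ is not doubling in $\R^n$. For small $\delta$, these two thresholds are below the numbers $\beta_-$ and $\beta_+$ defined with $\kappa=3$. If $w_{\alpha,E}\in A_p$ for both product sets, then $-\alpha$ and $\alpha/(p-1)$ must therefore lie in $(-\beta_-,\beta_+)$. This is \eqref{e.Ap}.
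\end{proof}

\section{A planar set for which the one-dimensional constant fails}\label{s.plane}

In this section we prove Theorem~\ref{t.exact}\,(ii). We first find a domain that cannot be tiled by squares touching its boundary, in a quantitative sense. This domain is then used as the pattern of a self-similar construction.

Let $S=[-\frac12,\frac12]^2$, $\eps=100^{-6}$ and $\xi_0=0$. For $j=1,\dots,5$, let
\[
s_j=100^{-j},\qquad\xi_j=\xi_{j-1}+s_j,\qquad x_j=\tfrac12(\xi_{j-1}+\xi_j).
\]
For $0<\zeta\le\eps$, let $A=A(\zeta)$ be the union of the twelve closed squares with side length $\zeta$ and centers $(\xi_j,\pm\eps)$, $j=0,\dots,5$. We call these squares \emph{obstacles}. All squares have sides parallel to the axes.

\begin{lemma}\label{l.dual}
There is a bounded function $\varphi$, supported in $S$ and independent of $\zeta$, such that $\int\varphi=-1$, while $\int_Q\varphi\ge0$ for every closed square $Q$ that meets $A\cup\partial S$ and contains no obstacle.
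\end{lemma}

\begin{proof}
Denote by $[x,y]$ the unit point mass at $(x,y)$, and let
\[
\nu_j=-[x_j,0]+\sum_\pm\bigl([x_j,\pm s_j/8]-[x_j,\pm2s_j]\bigr),\qquad
\nu=\sum_{j=1}^5\nu_j+\sum_{\pm,\pm}\bigl[\pm\tfrac1{10},\pm\tfrac1{10}\bigr].
\]
The total mass of $\nu$ is $-1$. Let $\varphi$ be the convolution of $\nu$ with the normalized indicator of $\{\|y\|\le\eps/2\}$. It suffices to show that $\nu(Q')\ge0$ whenever $Q'=Q-y$ and $\|y\|\le\eps/2$.

Suppose that $(x_j,0)\in Q'$. Since $Q$ meets $A\cup\partial S$, we have $\ell(Q)\ge s_j/2-\eps>s_j/4$. Hence $Q'$ contains one of the points $(x_j,\pm s_j/8)$. Also, the projection of $Q$ to the second axis contains the projection of the upper or of the lower row of obstacles. As $Q$ contains no obstacle, this forces $\ell(Q)\le s_j+\zeta<2s_j$. So $Q'$ contains neither of the points $(x_j,\pm2s_j)$, and $\nu_j(Q')\ge0$.

It follows that $\nu_j(Q')<0$ is possible only if $Q'$ contains $(x_j,2s_j)$ but not $(x_j,s_j/8)$, or in the reflected situation. Then $\nu_j(Q')=-1$, and the distance from $Q'$ to the first axis lies in $(s_j/8,2s_j]$. This can happen for at most one $j$. If it happens, then $Q$ misses $A$, so it meets $\partial S$ and $\ell(Q)>2/5$. Thus $Q'$ contains one of the four points $(\pm\frac1{10},\pm\frac1{10})$, and $\nu(Q')\ge0$.
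\end{proof}

Fix an absolute constant $0<\eta\le\eps^2$ such that $g=1+\eta(\varphi+\frac12)$ satisfies $|g-1|\le1/100$. Note that $\int_Sg=1-\eta/2$. Given an integer $N$, divide $S$ into $N^2$ equal closed squares, called \emph{tiles}. Let $A_N$ be the union of the images of $A$ under the positive homotheties that map $S$ onto the tiles.

\begin{lemma}\label{l.pattern}
Let $0<c<\eta/8$. There are $\zeta$, $N$ and $B\subset S$ such that $A$ and $B$ are nonoverlapping unions of tiles, $|A\cup B|\le(1-\eta/4)c$, and
\begin{equation}\label{e.pattern}
|Q\cap(A\cup B\cup A_N)|\ge(1+\eta/4)\,c\,|Q\cap S|
\end{equation}
for every closed square $Q$ that meets $A\cup\partial S$.
\end{lemma}

\begin{proof}
Choose a rational $\zeta$ with $a:=|A|=12\zeta^2\in[c/3,c/2]$; then $\zeta\le\eps$. Let $N\to\infty$ through values for which $A$ is a union of tiles. The function $f=cg-a$ satisfies $0\le f\le c$, so there are unions of tiles $B_N$ with $\one_{B_N}\to f$ weak$^*$ in $L^\infty(S)$. Since $A_N$ occupies the portion $a$ of every tile,
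\begin{equation}\label{e.weak}
\one_{B_N\cup A_N}\to f+a(1-f)\ge cg-c^2\qquad\text{weak$^*$}.
\end{equation}
Fix $h>0$ so that the closed $h$-neighborhood of $A\cup\partial S$ in $S$ has measure less than $a+c\eta/8$. Let $B$ consist of the tiles not contained in $A$ that belong to $B_N$ or meet this neighborhood. For large $N$,
\[
|A\cup B|\le a+\frac{c\eta}8+\int_Sf+o(1)\le(1-\eta/4)c.
\]

Let $Q$ meet $A\cup\partial S$, and consider the rectangle $R=Q\cap S$. If a side of $R$ has length at most $h$, then either $\ell(Q)\le h$ or $R$ lies within distance $h$ of $\partial S$. In both cases $R\subset A\cup B$, and \eqref{e.pattern} is clear. So assume that $|R|\ge h^2$. Indicators of rectangles form a compact subset of $L^1(S)$. Hence \eqref{e.weak} gives, uniformly in $R$,
\[
|R\cap(A\cup B\cup A_N)|\ge c\int_Rg+(1-2c)|R\cap A|-c^2|R|-o(1).
\]
The first two terms on the right add up to at least $(1+\eta/2)c|R|$. If $Q$ contains no obstacle, this follows from Lemma~\ref{l.dual}. Otherwise $|R\cap A|\ge c/36$, and their sum is at least $0.99c|R|+c/50\ge1.01c|R|$. Since $c<\eta/8$ and $|R|\ge h^2$, we obtain \eqref{e.pattern} for large $N$.
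\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.exact}\,\textup{(ii)}]
Let $c<\eta/8$, and take $A$, $B$ and $N$ from Lemma~\ref{l.pattern}. The squares of generation $0$ are the integer translates of $S$. Each square of generation $k$ is divided into $N^2$ tiles. Those corresponding to $A$ receive \emph{level} $k$, those corresponding to $B$ receive level $k+1$, and the others are the squares of generation $k+1$. The squares of generation $k$ occupy the portion $\theta^k$ of $S$, where
\[
\theta=1-|A\cup B|\ge1-(1-\eta/4)c.
\]

Let $F_k$ be the union of all tiles of level at most $k$. We claim that
\begin{equation}\label{e.levels}
|Q\cap F_{k+1}|\ge(1+\eta/4)c|Q|\quad\text{if a closed square $Q$ meets $F_k$.}
\end{equation}
Indeed, all points outside the squares of generation $k$ belong to $F_k$. Let $S'$ be a square of generation $k$ that meets $Q$. Then $Q$ meets $\partial S'$ or the copy of $A$ in $S'$, and $F_{k+1}$ contains the copy of $A\cup B\cup A_N$ in $S'$. Summing \eqref{e.pattern} over these squares $S'$ proves \eqref{e.levels}.

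Let $\Lambda$ be a multiple of $N$, and let $\Gamma_k$ be the grid of horizontal and vertical lines with mesh $\Lambda^{-k-1}$ that contains $\partial S$. A tile of level $k$ is a union of squares of this grid. Remove from $\R^2$ the interiors of these grid squares, for all tiles of all levels, and let $E$ be the remaining set. It is closed and nowhere dense. On the squares of generation $k$ we have $d\le\Lambda^{-k}$. By Remark~\ref{r.product} and convexity,
\begin{equation}\label{e.plane}
\Mu(E\times\R^{n-2})\le\frac{\log(1/\theta)}{\log\Lambda}\le\frac{1-\eta/4}{\log\Lambda}\log\frac1{1-c}.
\end{equation}

It remains to find the porosity constants of $E$. Let $P$ be a half-open square. Being connected, $\M(P)$ lies in a single removed square, which is contained in a tile of some level $k$. Hence $P$ meets $F_k$, and $\ell(\M(P))\le\Lambda b$, where $b=\min\{\ell(P),\Lambda^{-k-2}\}$. Consider the dyadic subsquares of $P$ with side length $\tau\in(c\eta b/32,c\eta b/16]$. At most $4\ell(P)/b$ lines of $\Gamma_{k+1}$ meet $P$, so the subsquares that meet $\Gamma_{k+1}$ have total area at most $c\eta|P|/4$. Every other subsquare that meets $F_{k+1}$ is free. By \eqref{e.levels}, the free subsquares cover at least $c|P|$. Thus $E$ is weakly porous with constants $c$ and $(c\eta/(32\Lambda))^2$.

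For small $\delta$, let $\Lambda$ be the largest multiple of $N$ with $c\eta/(32\Lambda)\ge\delta^{1/n}$. Then $E\times\R^{n-2}$ is weakly porous with constants $c,\delta$, and $\log\Lambda/\log(4\delta^{-1/n})\to1$ as $\delta\to0$. The claim follows from \eqref{e.plane} with $\kappa=\eta/8$.
\end{proof}

\end{document}
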